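# Mixed local–nonlocal singular problems with an arbitrary weight: solvability, two-sided estimates and exact Sobolev regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+a(-\Delta)^su=f u^{-\gamma}$ with zero exterior data, for an arbitrary measurable weight $f\ge0$. We give a necessary and sufficient condition for solvability, matching upper and lower pointwise bounds, and a necessary and sufficient condition for $u^\alpha\in H^1_0$ for every $\alpha>0$. We deduce the exact range of $\alpha$ for $f\in L^r$ and the optimal exponential regularity for $f\in L^{N/2}$. We also find the boundary profile when $f$ is comparable to an arbitrary function of the distance to the boundary. This extends and sharpens results of Arora and Rădulescu.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected $C^{1,1}$ domain and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $0<s<1$, $a\ge0$ and $\gamma>0$, and put
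$$\mathcal L=-\Delta+a(-\Delta)^s,\qquad p=1+\gamma .$$
A *weight* is a measurable function $f:\Omega\to[0,\infty)$ that is not a.e. zero. No integrability is assumed. We study
$$\mathcal Lu=fu^{-\gamma},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}$$

A *solution* is a function $u\in L^1(\Omega)$, positive a.e. and extended by zero, such that $fu^{-\gamma}\in L^1_{\rm loc}(\Omega)$, the equation holds in $\mathcal D'(\Omega)$, and
$$\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{\delta<\varepsilon\}}u=0. \tag{1}$$
Condition (1) is used for local operators in [OP]. It holds whenever $(u-\tau)^+\in W^{1,1}_0(\Omega)$ for all $\tau>0$. So this notion includes all the notions of solution in [AR].

### 1.1 Previous results

For $a=1$, Arora and Rădulescu [AR] treat two classes of weights.

* For $f\in L^r$ they construct a solution. If $r>1$, they show that $u^\alpha\in H^1_0$ for $\alpha>\frac12\max\{1,\gamma+\frac1r\}$, subject to $\alpha\le \frac{pr(N-2)}{2(N-2r)}$ when $r<N/2$. For $r=N/2$ they show that $e^{\beta u}-1$, or a power of it, lies in $H_0^1$ for small $\beta$.
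* For $f\asymp\delta^{-\zeta}$ and $N\geq3$, they show that $\zeta=2$ is the existence threshold. They determine the boundary behaviour and the admissible powers $\alpha$.

Related and later work treats quasilinear or weighted mixed operators and Hölder regularity [GU, BD, DGJ, Go, Ga]. Existence and uniqueness for other nonlocal operators are studied in [Kl, ANR].

More is known for local operators.

* For $\gamma>1$ and $0<f\in L^1$, a solution in $H^1_0$ exists if and only if $\int f|v|^{1-\gamma}<\infty$ for some $v\in H^1_0$ (Sun–Zhang [SZ]).
* For $\gamma,r>1$, this happens for every positive $f\in L^r$ if and only if $\gamma<3-2/r$ (Oliva–Petitta [OP]; see [EOV] for anisotropic operators). Under additional hypotheses, powers $\alpha>p(r+1)/(4r)$ are obtained in [AM].
* Hara [Ha] characterizes the existence of continuous solutions. For $\gamma<1$ he also characterizes the existence of finite-energy solutions, by a trace inequality.
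* Pointwise bounds by Green potentials are given in [MZ, GV]. They are two-sided only under additional assumptions. For the *sublinear* equation, with exponent in $(0,1)$, Verbitsky [Ve] obtained two-sided bounds for arbitrary weights.

### 1.2 Results

Write $H=H^1_0(\Omega)$, $\|v\|=\|\nabla v\|_{L^2}$ and $f(E)=\int_Ef$. Let $G$ and $G_0$ be the Dirichlet Green functions of $\mathcal L$ and $-\Delta$ in $\Omega$. The same letters denote the Green operators. By [CKSV] and the classical estimates for $G_0$, there is $K\ge1$ such that
$$K^{-1}G_0\le G\le KG_0. \tag{2}$$
For a measurable $\Gamma\ge0$ define
$$M_f(\Gamma)=\sup\Big\{\int_\Omega(\Gamma f)^{1/p}g^{\gamma/p}\ :\ g\ge0,\ G_0g\le\Gamma\text{ a.e.}\Big\},\qquad W_f(x)=M_f\big(G_0(x,\cdot)\big).$$

**Theorem 1 (solvability and size).** *For every weight $f$ the following are equivalent:*

1. *(P) has a solution;*
2. *$M_f(\delta)<\infty$;*
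3. *$W_f(x)<\infty$ for some $x\in\Omega$.*

*The solution is then unique, $\|u\|_{L^1}\asymp M_f(\delta)$ with constants independent of $f$, and*
$$K^{-2}\,W_f\le u\le 2K^2\,W_f\quad\text{a.e. in }\Omega .$$
*For the Laplacian, $W_f\le u\le2W_f$.*

The linear condition $\int f\delta<\infty$ is sufficient for existence but not necessary; see the end of Section 3.

For measurable $E\subset\Omega$ let $\operatorname{cap}E=\inf\{\|v\|^2:v\in H,\ v\ge1\text{ a.e. on }E\}$. With the convention $0\cdot\infty=0$, define
$$J_\lambda(f)=\begin{cases}\displaystyle\inf\sum_k(\operatorname{cap}E_k)^{1-\lambda}f(E_k)^\lambda,&0<\lambda<1,\\[2mm] \displaystyle\int_\Omega f\,(G_0f)^{\lambda-1},&\lambda\ge1.\end{cases}$$
The infimum is over countable measurable partitions $(E_k)$ of $\Omega$. Call $V\ge0$ a *Hardy weight* if $\int Vv^2\le\|v\|^2$ for all $v\in H$.

**Theorem 2 (exact regularity).** *Let $f$ be any weight, $\alpha>0$ and $\lambda=2\alpha/(1+\gamma)$. Then (P) has a solution with $u^\alpha\in H$ if and only if*
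$$\alpha>\tfrac12\quad\text{and}\quad J_\lambda(f)<\infty .$$
*In that case $\|u^\alpha\|^2\asymp J_\lambda(f)$. If $\alpha>\frac12$ and $\lambda<1$, then also*
$$J_\lambda(f)\asymp S_\lambda(f):=\sup\Big\{\int_\Omega f^\lambda V^{1-\lambda}:V\text{ a Hardy weight}\Big\}.$$
*The constants do not depend on $f$.*

For $\lambda<1$, one partition can therefore certify regularity, and Hardy weights can certify its failure.

For most weights the criterion reduces to a single integral. Fix a Whitney decomposition of $\Omega$, and let $\bar f$ equal the mean of $f$ on each cube. Put
$$I_\lambda(f)=\int_\Omega f^\lambda\delta^{2\lambda-2}.$$

**Corollary 3.** *For $\lambda<1$ we have $I_\lambda(f)\lesssim J_\lambda(f)\lesssim I_\lambda(\bar f)$. For $\lambda\ge1$ both inequalities are reversed. In particular, if $f\in L^1_{\rm loc}$ and $f\le C\bar f$, then (P) has a solution with $u^\alpha\in H$ if and only if*
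$$\alpha>\tfrac12\quad\text{and}\quad\int_\Omega(\delta^2f)^{\frac{2\alpha}{1+\gamma}}\,\frac{dx}{\delta^2}<\infty .$$

**Corollary 4 (Lebesgue data).** *Let $1\le r\le\infty$.*

*(a) The solution satisfies $u^\alpha\in H$ for every weight $f\in L^r$ if and only if $\alpha>\frac12$ and $\lambda=2\alpha/(1+\gamma)$ satisfies*
$$\begin{cases}\lambda=1,&r=1,\\[1mm] \frac r{2r-1}<\lambda\le\frac{r(N-2)}{N-2r},&1<r<N/2,\\[1mm] \frac r{2r-1}<\lambda,&r\ge N/2,\ r>1.\end{cases}$$
*Here $r/(2r-1)$ means $1/2$ when $r=\infty$.*

*(b) Let $N\ge3$, $f\in L^{N/2}$ and $\sigma=\frac{(1+\gamma)N}{N-2}$. Then $\exp(\beta u^\sigma)-1\in H$ for every $\beta>0$. The exponent $\sigma$ cannot be increased.*

Part (a) strictly enlarges the range in [AR] whenever $r>1$ and $\gamma+1/r>1$. For example, if $r=2$ and $\gamma=5$, the threshold $\alpha>11/4$ becomes $\alpha>2$. At $\alpha=1$ we obtain the Oliva–Petitta threshold, now for $\mathcal L$. Part (a) also shows that the case $N=2$, $r=1$ must be excluded from Theorem 2.3(ii) in the arXiv version of [AR].

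Fix $\eta>0$ so small that $\delta$ is $C^{1,1}$ in $\{\delta<2\eta\}$.

**Theorem 5 (boundary profile).** *Let $\phi:(0,\eta)\to[0,\infty)$ be any Borel function that is not a.e. zero. Suppose that $f\asymp\phi(\delta)$ in $\{\delta<\eta\}$ and that $f$ is bounded elsewhere. Then (P) is solvable if and only if $\int_0^\eta t\phi(t)\,dt<\infty$. In that case*
$$u\asymp\Psi(\delta),\qquad\text{where}\quad \Psi(d)^{p}=\int_0^\eta\min\{d,t\}^{p}\,t^{-\gamma}\phi(t)\,dt,$$
*and $u^\alpha\in H$ if and only if $\int_0^\eta\Psi(t)^{2\alpha}t^{-2}dt<\infty$.*

For $\phi=t^{-\zeta}$ this gives the three regimes of [AR], and it includes $N=2$. For $\phi=t^{-2}\log^{-b}(1/t)$ near $0$, a solution exists exactly when $b>1$. It decays like $\log^{-(b-1)/p}(1/\delta)$, and no power of it lies in $H$. For the Laplacian, the integral condition goes back to [Ta, DGR], and profiles for regularly varying $\phi$ are in [GMMT]. Theorem 5 requires neither monotonicity nor regular variation.

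**What is new.** To my knowledge, the criterion and two-sided bound of Theorem 1 and the case $\lambda<1$ of Theorem 2 are new even for the Laplacian. The case $\lambda\ge1$ adapts the generalized-energy arguments of [SV, Ha] to $\mathcal L$. Uniqueness follows the known Kato-inequality argument, as in [ANR]. I also use the approximation scheme of [BO], Maz'ya's dyadic truncations [Ma], and a linearization in the spirit of [BK].

## 2. Linear tools

Let $\kappa(x,y)=aC(N,s)|x-y|^{-N-2s}$, where $C(N,s)$ is the normalizing constant of $(-\Delta)^s$. The form of $\mathcal L$ is
$$\mathcal E(v,w)=\int\nabla v\cdot\nabla w+\frac12\iint(v(x)-v(y))(w(x)-w(y))\,\kappa(x,y)\,dx\,dy .$$
We use the following known facts.

* On $H$ we have $\|v\|^2\le\mathcal E(v,v)\le C_0\|v\|^2$ and Hardy's inequality $\int v^2\delta^{-2}\le C\|v\|^2$.
* $G$ is symmetric. For bounded $h$, the function $Gh$ is bounded and continuous, and it is the weak solution in $H$ of $\mathcal Lw=h$.
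* By (2) and the classical estimates for $G_0$, we have $G(x,y)\ge c\,\delta(x)\delta(y)$, $G1\asymp\delta$, and $\sup_x\|G(x,\cdot)\|_{L^q}<\infty$ for $q=N/(N-1)$. In particular, $G$ is bounded on $L^q$, and from $L^1_\delta:=L^1(\Omega,\delta\,dx)$ to $L^1$.
* If $g\in C_c^\infty(\Omega)$, then $Gg\in C^1(\overline\Omega)$ by [AC]. Also $Gg\in C^\infty(\Omega)$, by interior regularity for the elliptic symbol $|\xi|^2+a|\xi|^{2s}$.

**Lemma 6.** *If $k\ge0$ is Borel and vanishes on $[\eta,\infty)$, then*
$$G[k(\delta)](x)\asymp\int_0^\eta\min\{\delta(x),t\}\,k(t)\,dt,$$
*with constants independent of $k$.*

*Proof.* By (2) and monotone convergence, it suffices to treat $G_0$ and bounded $k$. Let $|\Delta\delta|\le m$ in $\{\delta<2\eta\}$, and put
$$y_\pm(d)=\int_0^d\int_\tau^\infty e^{\pm m(t-\tau)}k(t)\,dt\,d\tau .$$
These functions are constant for $d\ge\eta$, and $y_\pm''=-k\mp my_\pm'$. Hence $y_\pm(\delta)\in H$ and
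$$-\Delta[y_\pm(\delta)]=k(\delta)+(\pm m-\Delta\delta)\,y_\pm'(\delta).$$
The maximum principle gives $y_-(\delta)\le G_0[k(\delta)]\le y_+(\delta)$. Both $y_\pm(d)$ are within a factor $e^{m\eta}$ of $\int\min\{d,t\}k(t)\,dt$. ∎

**Lemma 7.** *Let $0\le u\in L^1(\Omega)$ and $0\le\mu\in L^1_{\rm loc}(\Omega)$. Then $u$ satisfies (1) and $\mathcal Lu=\mu$ in $\mathcal D'(\Omega)$ if and only if $\mu\in L^1_\delta$ and $u=G\mu$ a.e.*

*Proof.* Suppose $u=G\mu$ with $\mu\in L^1_\delta$. For $\varphi\in C_c^\infty(\Omega)$ we have $G[\mathcal L\varphi]=\varphi$, so Fubini's theorem gives the equation. By Lemma 6,
$$\frac1\varepsilon\int_{\{\delta<\varepsilon\}}u\le C\int\mu\min\{\delta,\varepsilon\}\to0 .$$

For the converse, let $0\le g\in C_c^\infty(\Omega)$ and $\psi=Gg$. Extended by zero, $\psi$ is Lipschitz, and $\psi\le C\delta$. Choose $\chi=\chi_\varepsilon\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\{\delta\ge\varepsilon\}$, and $|\nabla^j\chi|\le C\varepsilon^{-j}$ for $j=1,2$. In $\Omega$ we have $\mathcal L(\chi\psi)=\chi g+R$, where
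$$R(x)=-2\nabla\chi\cdot\nabla\psi-\psi\Delta\chi+\mathrm{p.v.}\!\int(\chi(x)-\chi(y))\,\psi(y)\,\kappa(x,y)\,dy .$$

Let $\delta(x)<2\varepsilon$. The local terms are $O(1/\varepsilon)$. On $|x-y|<\varepsilon$, write $\psi(y)=\psi(x)+O(|x-y|)$ and expand $\chi$ to second order. This part of the integral is $O(\varepsilon^{1-2s})$. On $|x-y|\ge\varepsilon$ we have $\psi(y)\le C|x-y|$, so this part is at most $C\int_\varepsilon^{\operatorname{diam}\Omega}t^{-2s}dt$. Hence $|R(x)|\le C/\varepsilon$.

Let $\delta(x)\ge2\varepsilon$. Only points $y\in\Omega$ with $\delta(y)<\varepsilon$ contribute, and for these $|x-y|\ge\delta(x)/2$. Hence
$$|R(x)|\le C\varepsilon\,\delta(x)^{-2s}\le C\varepsilon^{1-s}\delta(x)^{-s}.$$

Summing over dyadic strips, (1) gives $\int u\delta^{-s}<\infty$. Together with (1), the two bounds show that $\int u|R|\to0$. Therefore $\int\mu\chi_\varepsilon\psi\to\int ug$. Fatou's lemma and then dominated convergence give $\int\mu\,Gg=\int ug$. Since $g$ is arbitrary, $\mu\in L^1_\delta$ and $u=G\mu$. ∎

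**Lemma 8 (Kato's inequality).**

*(a) Let $h$ be bounded and $w=Gh$. Let $F$ be convex and $C^2$ on a closed interval containing $0$ and the range of $w$, with $F(0)=0$. Then $F(w)\le G[F'(w)h]$.*

*(b) If $h\in L^1_\delta$, then $(Gh)^+\le G[h\mathbf 1_{\{Gh>0\}}]$ a.e.*

*Proof.* (a) Let $\psi=Gg$ with $g\ge0$ bounded. Writing $w_x=w(x)$, convexity gives
$$(F(w_x)-F(w_y))(\psi_x-\psi_y)\le(w_x-w_y)\big(F'(w_x)\psi_x-F'(w_y)\psi_y\big),$$
and also $\nabla F(w)\cdot\nabla\psi\le\nabla w\cdot\nabla(F'(w)\psi)$. Thus
$$\int F(w)g=\mathcal E(F(w),\psi)\le\mathcal E(w,F'(w)\psi)=\int g\,G[F'(w)h].$$

(b) If $F\in C^2(\mathbb R)$ is convex with $F(0)=0$ and $F'$ bounded, then (a) extends to $h\in L^1_\delta$ by truncating $h$. Now let $F(t)\to t^+$, with $0\le F'\le1$ and $F'\to\mathbf 1_{(0,\infty)}$ pointwise. ∎

Part (b) gives a comparison principle. For $h_1,h_2\in L^1_\delta$,
$$h_1\le h_2\ \text{ a.e. on }\{Gh_1>Gh_2\}\quad\Longrightarrow\quad Gh_1\le Gh_2\ \text{ a.e.} \tag{3}$$

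**Lemma 9.** *Let $h\geq 0$ be bounded and nonzero, and let $w=Gh$. Then*
$$\int\frac hw\,v^2\le C_0\|v\|^2\qquad(v\in H). \tag{4}$$
*For $\alpha>\frac12$ we have $w^\alpha\in H$ and*
$$\|w^\alpha\|^2\le\frac{\alpha^2}{2\alpha-1}\int hw^{2\alpha-1}. \tag{5}$$

*Proof.* Put $z=w+\varepsilon$. For bounded $v\in H$, test the equation with $v^2/z$ and use Picone's inequalities
$$\nabla z\cdot\nabla(v^2/z)\le|\nabla v|^2,\qquad (z_x-z_y)\Big(\frac{v_x^2}{z_x}-\frac{v_y^2}{z_y}\Big)\le(v_x-v_y)^2 .$$
Letting $\varepsilon\to0$, and truncating a general $v$, gives (4).

Next test with $z^{2\alpha-1}-\varepsilon^{2\alpha-1}$ and drop the nonnegative nonlocal term. This gives $\|z^\alpha-\varepsilon^\alpha\|^2\le\frac{\alpha^2}{2\alpha-1}\int hz^{2\alpha-1}$. Weak compactness as $\varepsilon\to0$ gives (5). ∎

## 3. Proof of Theorem 1

### 3.1 Approximation

Let $f_n=\min\{f,n\}$. The functional
$$v\mapsto\frac12\mathcal E(v,v)-\int_\Omega f_n\int_0^{v(x)}(t^++1/n)^{-\gamma}dt\,dx$$
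is convex, continuous and coercive on $H$. Its minimizer satisfies
$$u_n=G\mu_n>0,\qquad\mu_n=f_n\,(u_n+1/n)^{-\gamma}\in L^\infty .$$
By (3) and continuity, $u_n\le u_{n+1}$ everywhere. Put $u_*=\lim u_n\in(0,\infty]$.

**Proposition 10.** *Problem (P) has a solution if and only if $u_*$ is finite at some point. In that case $u_*$ is the only solution.*

*Proof.* By Lemma 7, a solution satisfies $u=G[fu^{-\gamma}]$. So (3) shows that there is at most one solution, and that $u_n\le u$ a.e. if $u$ is one.

Conversely, suppose $u_*(x_0)<\infty$. Since $u_n(x_0)\ge c\,\delta(x_0)\int\mu_n\delta$, the sequence $(\mu_n)$ is bounded in $L^1_\delta$. Hence $u_*\in L^1$. By Fatou's lemma, $\mu:=fu_*^{-\gamma}$ lies in $L^1_\delta$ and $G\mu\le u_*$.

It remains to show that no mass is lost in the limit. Fix $0<\varepsilon<1$. Lemma 8(b), applied to $\mu_n-\varepsilon\mu_k$, gives
$$u_n-\varepsilon u_k\le G[\mu_n\mathbf 1_{\{u_n>\varepsilon u_k\}}].$$
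Letting $k\to\infty$, we get
$$u_n-\varepsilon u_*\le G[\mu_n\mathbf 1_{\{u_n\ge\varepsilon u_*\}}].$$
The density on the right is at most $\varepsilon^{-\gamma}\mu$ and tends to $\mu$ a.e. as $n\to\infty$. Dominated convergence gives $(1-\varepsilon)u_*\le G\mu$ a.e. Hence $u_*=G\mu$ a.e., and $u_*$ is a solution by Lemma 7. ∎

### 3.2 The two-sided bound

Define $\widetilde M$ like $M_f$, but with the constraint $Gg\le\Gamma$. Both functionals are monotone and homogeneous of degree one in $\Gamma$. By (2), $K^{-1}M_f\le\widetilde M\le KM_f$.

Let $\nu$ be either a Dirac mass at a point $x\in\Omega$ or Lebesgue measure on $\Omega$. Put $\Gamma=G\nu$, so that $\Gamma=G(x,\cdot)$ or $\Gamma=G1\asymp\delta$. We prove
$$\widetilde M(\Gamma)\le\int G\mu\,d\nu\quad\text{if $u=G\mu$ solves (P)},\qquad\text{and}\qquad\int u_*\,d\nu\le2\widetilde M(\Gamma)\quad\text{always}. \tag{6}$$
Together with (2) and Proposition 10, these inequalities give every assertion of Theorem 1.

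*First inequality.* Here $f=\mu u^\gamma$. If $Gg\le\Gamma$, then $\int ug=\int\mu\,Gg\le\int\Gamma\mu$. By Hölder's inequality,
$$\int(\Gamma f)^{1/p}g^{\gamma/p}=\int(\Gamma\mu)^{1/p}(ug)^{\gamma/p}\le\int\Gamma\mu=\int G\mu\,d\nu .$$

*Second inequality.* Fix $n$ and put $V=f_n(u_n+1/n)^{-p}$, which is bounded. We first construct $\psi\ge0$ with
$$\psi+G[V\psi]=\Gamma\quad\text{a.e.} \tag{7}$$
For bounded $\rho\ge0$, let $\psi_\rho\in H$ solve $\mathcal L\psi_\rho+V\psi_\rho=\rho$. The weak maximum principle gives $0\le\psi_\rho\le G\rho$, and $\psi_\rho+G[V\psi_\rho]=G\rho$.

For Lebesgue measure, take $\rho=1$. For the Dirac mass, let $\rho_j$ be the normalized indicator of $B(x,1/j)$. Then $G\rho_j$ is bounded in $L^q$. It converges weakly to $G(x,\cdot)$, because $\int h\,G\rho_j=\int\rho_j\,Gh\to Gh(x)$ for bounded $h$. Any weak $L^q$ limit point of $\psi_{\rho_j}$ is nonnegative and satisfies (7).

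By (7), $\psi\le\Gamma$, and $g=V\psi$ is admissible for $\widetilde M(\Gamma)$. Therefore
$$\widetilde M(\Gamma)\ge\int\psi\,f_n^{1/p}V^{\gamma/p}=\int\psi\mu_n .$$
On the other hand, (7) and $Vu_n\le\mu_n$ give
$$\int u_n\,d\nu=\int\Gamma\mu_n=\int\psi\mu_n+\int V\psi\,u_n\le2\int\psi\mu_n .$$
Letting $n\to\infty$ completes the proof of (6). ∎

### 3.3 The linear condition is not necessary

Lemma 8(a) with $F(t)=(t+1/n)^p-n^{-p}\ge t^p$ gives the familiar bound
$$u_n^{\,p}\le p\,Gf. \tag{8}$$
So $f\in L^1_\delta$ suffices for existence.

Now take $x_0\in\partial\Omega$ and $\mu=|x-x_0|^{-b}$ with $2<b<N+1$. Then $\mu\in L^1_\delta$, and $u=G\mu$ solves (P) for the locally bounded weight $f=\mu u^\gamma$. In an interior cone at $x_0$, integration over $B(x,\delta(x)/2)$ gives $u(x)\ge c|x-x_0|^{2-b}$. Hence $\int f\delta=\infty$ as soon as $b+\gamma(b-2)\ge N+1$, which holds for $b$ close to $N+1$. For this weight $Gf\equiv\infty$, so (8) gives no information, while Theorem 1 still determines the size of $u$.

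## 4. Proof of Theorem 2

Every solution satisfies $u\ge c\delta$. Hardy's inequality therefore excludes $u^\alpha\in H$ for $\alpha\le\frac12$. Assume from now on that $\alpha>\frac12$.

Put $D=\|u^\alpha\|^2$ if a solution with $u^\alpha\in H$ exists, and $D=\infty$ otherwise. If $(u_n^\alpha)$ is bounded in $H$, then $u_*^\alpha\in H$, and $u_*$ is the solution by Proposition 10. So (5) gives
$$D\le C\sup_n\int V_nu_n^{2\alpha},\qquad\text{where } V_n:=\mu_n/u_n . \tag{9}$$
By (4) and the definition of $\mu_n$,
$$V_n/C_0\ \text{ is a Hardy weight},\qquad V_nu_n^{\,p}\le f. \tag{10}$$
If a solution $u$ exists, Fatou's lemma gives
$$\int fu^{-p}v^2\le C_0\|v\|^2\qquad(v\in H). \tag{11}$$

**Case $\lambda<1$.** We show $D\lesssim S_\lambda\le J_\lambda\lesssim D$.

Since $2\alpha=p\lambda$, (10) gives
$$V_nu_n^{2\alpha}=V_n^{1-\lambda}(V_nu_n^{\,p})^\lambda\le V_n^{1-\lambda}f^\lambda .$$
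By (9) and (10), $D\le CS_\lambda(f)$.

Every Hardy weight $V$ satisfies $\int_EV\le\operatorname{cap}E$. Hölder's inequality on each set of a partition gives
$$\int f^\lambda V^{1-\lambda}\le\sum_kf(E_k)^\lambda(\operatorname{cap}E_k)^{1-\lambda}.$$
Hence $S_\lambda(f)\le J_\lambda(f)$.

Finally, suppose $D<\infty$ and put $U=u^\alpha$, so that $u^p=U^{2/\lambda}$. For $k\in\mathbb Z$ let
$$E_k=\{2^k<U\le2^{k+1}\},\qquad v_k=\min\{(2^{1-k}U-1)^+,1\}\in H .$$
Then $v_k=1$ on $E_k$, so
$$\operatorname{cap}E_k\le\|v_k\|^2=4^{1-k}\int_{E_{k-1}}|\nabla U|^2 .$$
By (11), $f(E_k)\le C_0\,4^{(k+1)/\lambda}\|v_k\|^2$. Therefore
$$J_\lambda(f)\le C\sum_k4^k\|v_k\|^2\le CD .$$

**Case $\lambda\ge1$.** By (10), (8) and (2),
$$V_nu_n^{2\alpha}\le fu_n^{\,p(\lambda-1)}\le Cf(G_0f)^{\lambda-1}.$$
So $D\le CJ_\lambda(f)$.

Conversely, suppose $D<\infty$. Put $U=u^\alpha$ and $V=fu^{-p}$, so that $f=VU^{2/\lambda}$. If $\lambda=1$, then (11) gives $J_1(f)=\int VU^2\le C_0D$.

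If $\lambda>1$, let $Z=(Gf_n)^{\lambda/2}$. By (5),
$$T_n:=\int f_n(Gf_n)^{\lambda-1}=\int f_nZ^{2-2/\lambda}<\infty,\qquad\|Z\|^2\le CT_n . \tag{12}$$
Hölder's inequality and (11) give
$$T_n\le\Big(\int VU^2\Big)^{1/\lambda}\Big(\int VZ^2\Big)^{1-1/\lambda}\le CD^{1/\lambda}T_n^{1-1/\lambda}.$$
Thus $T_n\le CD$. Monotone convergence and (2) give $J_\lambda(f)\le CD$. ∎

We record one more consequence of (9) and (10). For a solution $u$,
$$\alpha>\tfrac12\ \text{ and }\ u^\alpha\le Y\text{ for some }Y\in H\quad\Longrightarrow\quad u^\alpha\in H . \tag{13}$$
Indeed, $\int V_nu_n^{2\alpha}\le\int V_nY^2\le C_0\|Y\|^2$.

## 5. Proofs of the corollaries

### Proof of Corollary 3

On a Whitney cube $Q$ of side $\ell$ we have $\delta\asymp\ell$ and $\operatorname{cap}Q\le C\ell^{N-2}$. Also $G_0(x,y)\ge c\ell^{2-N}$ for $x,y\in Q$.

Let $\lambda<1$. The Hardy weight $c\delta^{-2}$ gives $I_\lambda(f)\lesssim S_\lambda(f)\le J_\lambda(f)$. The Whitney partition gives
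$$J_\lambda(f)\lesssim\sum_Q\ell^{(N-2)(1-\lambda)}f(Q)^\lambda\asymp I_\lambda(\bar f).$$

For $\lambda=1$, all three quantities equal $\int f$.

Let $\lambda>1$. The bound $G_0f\ge c\delta^2\bar f$ gives $J_\lambda(f)\gtrsim I_\lambda(\bar f)$. By (12) and the inequalities of Hölder and Hardy,
$$T_n\le I_\lambda(f)^{1/\lambda}\Big(\int Z^2\delta^{-2}\Big)^{1-1/\lambda}\le CI_\lambda(f)^{1/\lambda}T_n^{1-1/\lambda}.$$
Hence $J_\lambda(f)\lesssim I_\lambda(f)$.

Finally, suppose $f\le C\bar f<\infty$. For $\lambda\ge1$ this gives $I_\lambda(f)\lesssim I_\lambda(\bar f)$ directly. For $\lambda<1$, averaging $f\le(C\bar f)^{1-\lambda}f^\lambda$ over each cube gives $I_\lambda(\bar f)\lesssim I_\lambda(f)$. In both cases $J_\lambda(f)\asymp I_\lambda(f)$, and Theorem 2 applies. ∎

### Proof of Corollary 4(a)

Since $J_1(f)=\int f$, a solution exists for every weight $f\in L^r$, and $\lambda=1$ is always admissible. By Theorem 2, it remains to decide when $J_\lambda$ is finite on all nonnegative $f\in L^r$.

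Let $\lambda<1$. Since $\|\bar f\|_{L^r}\le\|f\|_{L^r}$, Corollary 3 shows that this happens exactly when $I_\lambda$ is finite on all such $f$. By Hölder's inequality and its converse, this means $\delta^{2\lambda-2}\in L^{(r/\lambda)'}$. That condition reads $(2-2\lambda)\frac r{r-\lambda}<1$, or $\lambda>\frac r{2r-1}$.

Let $\lambda>1$. For $1<r<N/2$, the operator $G_0$ maps $L^r$ into $L^{Nr/(N-2r)}$. So $J_\lambda(f)<\infty$ if $(\lambda-1)r'\le\frac{Nr}{N-2r}$, that is, if $\lambda\le\frac{r(N-2)}{N-2r}$. For $r\ge N/2$ with $r>1$, the function $G_0f$ lies in every $L^t$ with $t<\infty$, so every $\lambda>1$ is admissible.

Conversely, suppose $J_\lambda$ is finite on all nonnegative $f\in L^r$. Then $J_\lambda(f)\le C\|f\|_{L^r}^\lambda$. Otherwise there would be $h_j\ge0$ with $\|h_j\|_{L^r}=1$ and $J_\lambda(h_j)\ge j2^{j\lambda}$, and then $J_\lambda(\sum2^{-j}h_j)=\infty$.

Apply this bound to the indicator of a small ball of radius $\rho$ with fixed centre. For $N\ge3$ we get $\rho^{N+2(\lambda-1)}\lesssim\rho^{N\lambda/r}$, so $\lambda(N-2r)\le r(N-2)$. This is the stated upper bound, and it excludes $\lambda>1$ when $r=1$. For $N=2$ and $r=1$ we get $\rho^{2\lambda}\log^{\lambda-1}(1/\rho)\lesssim\rho^{2\lambda}$, which is false. ∎

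### Proof of Corollary 4(b)

Trudinger's inequality for Riesz potentials [AH, §3.1] gives $c,C>0$ such that
$$\int_\Omega\exp\big(c\,(G_0h)^{N/(N-2)}\big)\le C\qquad\text{whenever }h\ge0,\ \|h\|_{L^{N/2}}\le1 .$$
Split $f$ into a bounded part and a part of small $L^{N/2}$ norm. This shows that $\exp(t(G_0f)^{N/(N-2)})\in L^1$ for all $t>0$. By (8), $\exp(tu^\sigma)\in L^1$ for all $t>0$.

Let $F(t)=e^{\beta t^\sigma}-1$ and $\Phi(t)=\int_0^tF'(\tau)^2d\tau$. Since $2\sigma-1>\gamma$, we have $t^{-\gamma}\Phi(t)\le Ce^{3\beta t^\sigma}$. Test the equation for $u_n$ with $\Phi(u_n)$ and drop the nonlocal term:
$$\|F(u_n)\|^2\le\int\mu_n\Phi(u_n)\le C\|f\|_{L^{N/2}}\,\|e^{3\beta u^\sigma}\|_{L^{N/(N-2)}}<\infty .$$
Hence $F(u)\in H$.

For optimality, let $\sigma_1>\sigma$ and choose $b$ with $1/\sigma_1<b<1/\sigma$. Let $B\Subset\Omega$ be a small ball, which we may take to be centred at $0$. Put
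$$L=\log(1/|x|),\qquad \mu=|x|^{-2}L^{b-1}\mathbf 1_B,\qquad u=G\mu .$$
On $B\times B$ we have $G\asymp|x-y|^{2-N}$, so Newton's theorem gives $u\asymp L^b$ in $B$. The function $u$ solves (P) with
$$f=\mu u^\gamma\asymp|x|^{-2}L^{bp-1}\mathbf 1_B .$$
This weight lies in $L^{N/2}$, because $(1-bp)N/2>1$. But $b\sigma_1>1$, so $\exp(\beta u^{\sigma_1})\notin L^1$ for every $\beta>0$. ∎

## 6. Proof of Theorem 5

Extend $\phi$ by zero, and assume first that $\int t\phi(t)\,dt<\infty$. Put
$$A(d)=\int_0^dt\phi(t)\,dt,\qquad B(d)=\int_d^\infty t^{-\gamma}\phi(t)\,dt .$$
Then $\Psi(d)^p=A(d)+d^pB(d)$. The function $\Psi$ is positive and nondecreasing, and $\Psi(d)/d$ is nonincreasing. We claim that
$$\Psi(d)\le\int_0^\eta\min\{d,t\}\,\phi(t)\Psi(t)^{-\gamma}dt\le2p\,\Psi(d). \tag{14}$$

For the lower bound, use $\Psi(t)\le\Psi(d)$ for $t\le d$ and $\Psi(t)\le t\Psi(d)/d$ for $t\ge d$. The integral is then at least $\Psi(d)^{-\gamma}(A(d)+d^pB(d))=\Psi(d)$.

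For the upper bound, use $\Psi\ge A^{1/p}$ on $(0,d)$ and $\Psi(t)\ge tB(t)^{1/p}$ on $(d,\infty)$. The integral is then at most
$$\int_0^dA'A^{-\gamma/p}+d\int_d^\infty(-B')B^{-\gamma/p}=pA(d)^{1/p}+p\,d\,B(d)^{1/p}\le2p\Psi(d).$$
Here intervals on which $A$ or $B$ vanishes are omitted, since $\phi=0$ a.e. on them. This proves (14).

**Existence and size.** Let $w=G[f\Psi(\delta)^{-\gamma}]$. By Lemma 6 and (14), the strip $\{\delta<\eta\}$ contributes a term comparable to $\Psi(\delta)$. The rest of $\Omega$ contributes at most $C\delta\le C'\Psi(\delta)$. Hence $w\asymp\Psi(\delta)$.

For a large constant $k$, independent of $n$, we have on $\{u_n>kw\}$
$$\mu_n\le f(kw)^{-\gamma}\le kf\Psi(\delta)^{-\gamma}.$$
By (3), $u_n\le kw$. So the solution exists and $u\le C\Psi(\delta)$. In turn,
$$u=G[fu^{-\gamma}]\ge C^{-\gamma}w\ge c\Psi(\delta).$$

**Nonexistence.** Suppose $\int t\phi(t)\,dt=\infty$ and that a solution $u$ exists. Let $\phi_j=\min\{\phi,j\}$, with associated profile $\Psi_j$. For some $c_1>0$ we have $f\ge c_1\phi_j(\delta)$ for all $j$. These smaller weights vanish outside the strip, so for them the constants in the previous step do not depend on $j$. By (3), $u\ge c\Psi_j(\delta)$. The right side tends to infinity at every point of $\Omega$, a contradiction.

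**Regularity.** If $u^\alpha\in H$, Hardy's inequality gives $\int_0^\eta\Psi^{2\alpha}t^{-2}dt<\infty$.

Conversely, suppose this integral is finite. Since $\Psi(t)\ge ct$ on $(0,\eta)$, we have $\alpha>\frac12$. The monotonicity properties of $\Psi$ show that it is locally Lipschitz, with $0\le\Psi'\le\Psi/t$. So $Y=\Psi(\delta)^\alpha$ satisfies $|\nabla Y|\le\alpha Y/\delta\in L^2$. Cutting off near the boundary shows that $Y\in H$. Since $u^\alpha\le CY$, (13) gives $u^\alpha\in H$. ∎
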